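\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Embedding without exposed points]{Embedding Bordered Riemann Surfaces without Exposed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrist and Kutzschebauch proved that if a compact bordered Riemann surface embeds into a complex affine surface with the algebraic overshear density property, then its interior embeds properly. We give a simpler proof. The exposing of boundary points, on which the earlier proofs rest even in $\CC^2$, is replaced by an explicit formula with a logarithmic singularity on each boundary curve.
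\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Double points of a complex curve in a complex surface survive small perturbations. Hence, to turn an embedded bordered Riemann surface into a properly embedded one, we have to move its boundary to infinity without ever creating a self-intersection. For finitely connected planar domains without isolated boundary points, proper embeddings into $\CC^2$ were found by Globevnik and Stens{\o}nes \cite{GS}.

Wold \cite{Wold1,Wold2} introduced a general method in two stages. First, a rational shear
\begin{equation}
\label{pole}
(z,w) \mapsto \Bigl(z + \sum_i \frac{c_i}{w-w_i},\, w\Bigr)
\end{equation}
sends one point of each boundary curve to infinity. Then the resulting unbounded curves are pushed out of larger and larger compacts by automorphisms. These come from Anders\'en--Lempert theory \cite{AL,FR}, combined with the precomposition with a shear of Buzzard and Forstneri\v{c} \cite{BF}.

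The first stage requires the chosen points to be \emph{exposed}: the line $\{w=w_i\}$ must meet the bordered surface nowhere else. Forstneri\v{c} and Wold \cite{FW} showed that this can always be arranged, and so obtained the embedding theorem for $\CC^2$. Exposing is the main technical part of their paper. They attach arcs to the surface, extend the embedding over the arcs by approximation, and construct a conformal diffeomorphism that stretches the surface along them. The last step relies on Rad\'o's theorem on the convergence of Riemann maps and on Forstneri\v{c}'s splitting theorem for biholomorphic maps \cite[Theorem 4.1]{Facta}. The more recent treatment by Alarc\'on and Forstneri\v{c} \cite{AF} uses the same construction.

Andrist and Kutzschebauch \cite[Theorem 5.1]{AK} extended the theorem to affine surfaces with the algebraic overshear density property. They also expose points as in \cite{FW}. In place of the coordinate projections they use the quotient maps of two $\CC^+$-actions, obtained from flexibility and Zariski's finiteness theorem.

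\subsection{The new argument}
We prove their theorem without exposing any points. The idea is easily explained for an embedding $f=(f_1,f_2)\colon R\to\CC^2$. We replace \eqref{pole} by
\begin{equation}
\label{model}
(f_1+\varepsilon h,\, f_2),
\end{equation}
where $h$ is a function on $R$ itself that behaves like $-c\log\zeta$ at a boundary point $p=\{\zeta=0\}$. Since $h$ is not pulled back from the $w$-axis, the other points of $f(R)$ on the horizontal line through $f(p)$ hardly move, and we only have to avoid colliding with them. A pole would not achieve this in general, as it spreads a half-disc at $p$ over a half-plane. The logarithm, however, maps the half-disc to a half-strip, which collapses to a \emph{ray} as $\varepsilon\to0$. A generic ray misses finitely many points, and therefore \eqref{model} is an embedding.

This is Lemma \ref{lem-log}, the new part of the paper. It needs one additive Cousin problem, and no attached arcs, Riemann maps or gluing of biholomorphic maps. The algebraic input is reduced to the elementary Lemma \ref{lem-two}, so that neither flexibility nor quotients appear. The second stage remains Wold's, and we prove it in full. Apart from textbook facts, it uses Stolzenberg's theorem on hulls of curves and the approximation of flows by automorphisms, both of which are also used in \cite{FW,AK}.

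Section \ref{defin} fixes the terminology, and Section \ref{conseq} derives what we need from the hypothesis on the target. The theorem is stated and proved in Section \ref{emb}. The last section contains two questions.

\section{Definitions}
\label{defin}

Throughout, $X\subset\CC^N$ is a \emph{complex affine surface}, i.e., a smooth irreducible closed algebraic subvariety of dimension two. A compact subset of $X$ is $\holo(X)$-convex if and only if it is polynomially convex in $\CC^N$. Automorphisms are understood to be holomorphic.

\begin{definition}
An algebraic vector field $\Theta$ on $X$ is a \emph{locally nilpotent derivation} (LND) if every $u\in\CC[X]$ is annihilated by some power of $\Theta$. The fields $u\Theta$ with $\Theta$ an LND, $u\in\CC[X]$ and $\Theta^2u=0$ are the \emph{algebraic overshear vector fields}. If the constants are the only regular functions annihilated by all LNDs, then $X$ has \emph{trivial Makar-Limanov invariant}.
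\end{definition}

The flow $\varphi(x,t)$ of an LND $\Theta$ exists for all $t\in\CC$ and is given by the finite sums
\begin{equation}
\label{exp}
u(\varphi(x,t))=\sum_{j\ge0}\frac{t^j}{j!}\,(\Theta^ju)(x),\qquad u\in\CC[X].
\end{equation}

\begin{definition}\hfill
\begin{enumerate}
\item $X$ has the \emph{algebraic overshear density property} \cite{AK} if every algebraic vector field is a Lie combination of algebraic overshear vector fields.
\item $X$ has the \emph{density property} \cite{Varolin} if every holomorphic vector field is a locally uniform limit of Lie combinations of complete holomorphic vector fields.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{bordered Riemann surface} is a compact domain $R$, not necessarily connected, in a Riemann surface, whose boundary $\partial R\ne\emptyset$ consists of finitely many Jordan curves of class $\mathcal{C}^2$. An \emph{embedding} $f\colon R\to X$ is an injective $\mathcal{C}^1$-immersion that is holomorphic in the interior $R^\circ$.
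\end{definition}

If such an embedding exists, then every component of $R$ has non-empty boundary by the maximum principle.

\section{Geometric consequences}
\label{conseq}

Our hypothesis on $X$ enters only through two consequences, both noted in \cite{AK}.

\begin{proposition}
\label{prop-aosd}
If $X$ has the algebraic overshear density property, then it has the density property and trivial Makar-Limanov invariant.
\end{proposition}

\begin{proof}
Let $u\Theta$ be an algebraic overshear vector field and $\varphi$ the flow of $\Theta$. By \eqref{exp}, the trajectory of $u\Theta$ through $x$ is $\varphi(x,\theta(t))$, where $\theta'=u(x)+\theta\cdot(\Theta u)(x)$ and $\theta(0)=0$. This equation is linear, so $u\Theta$ is complete. Since algebraic vector fields on an affine manifold are dense in the holomorphic ones, $X$ has the density property.

A function annihilated by all LNDs is annihilated by their overshears and by Lie combinations of these. It is thus annihilated by all algebraic vector fields, and hence constant.
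\end{proof}

\begin{lemma}
\label{lem-two}
If $X$ has trivial Makar-Limanov invariant, then there are LNDs $\Theta_k$ and non-constant functions $\pi_k,g_k\in\CC[X]$, $k=1,2$, such that $\Theta_2\pi_1\neq0$ and the flows $\varphi_k$ of $\Theta_k$ satisfy
\begin{equation}
\label{slice}
\pi_k(\varphi_k(x,t))=\pi_k(x),\qquad g_k(\varphi_k(x,t))=g_k(x)+t\,\pi_k(x).
\end{equation}
\end{lemma}

\begin{proof}
We claim that every LND $\Theta\ne0$ has a non-constant function in the intersection of its kernel and its image. By local nilpotency there is a $g$ with $\Theta g\ne0=\Theta^2g$. If $\Theta g$ is non-constant, we are done. Otherwise we may assume $\Theta g=1$. Induction on the order of nilpotency then shows that every regular function is a polynomial in $g$ with coefficients in $\ker\Theta$. As $\dim X=2$, the kernel contains a non-constant $\pi$, and $\pi=\Theta(\pi g)$.

Apply the claim to any LND $\Theta_1\neq0$ to get $\pi_1=\Theta_1g_1$, and then to an LND $\Theta_2$ with $\Theta_2\pi_1\ne0$ to get $\pi_2=\Theta_2g_2$. Now \eqref{slice} follows from \eqref{exp}.
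\end{proof}

From Anders\'en--Lempert theory we need only the following standard statement about a single vector field.

\begin{lemma}
\label{lem-flow}
Let $X$ have the density property, and let $V$ be a holomorphic vector field near an $\holo(X)$-convex compact $Q$. Assume that the trajectories of $V$ starting in a compact $E\subset Q$ stay in $Q$ for $0\le t\le T$. Then the time-$T$ map of $V$ is a uniform limit on $E$ of automorphisms of $X$.
\end{lemma}

\begin{proof}
By the Oka--Weil theorem and the density property, $V$ is a uniform limit, on a neighborhood of $Q$, of Lie combinations $W$ of complete vector fields. If $W$ is close to $V$, its flow exists on $E$ up to time $T$ and is close to that of $V$. Finally, whenever the flow of a Lie combination of complete fields exists on a compact up to time $T$, its time-$T$ map is a uniform limit there of compositions of flow maps of these fields \cite[Corollary 4.8.4]{Fbook}.
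\end{proof}

\section{Embedding bordered Riemann surfaces}
\label{emb}

\begin{theorem}
\label{thm-main}
Let $X$ be a complex affine surface with the algebraic overshear density property or, more generally, with the density property and trivial Makar-Limanov invariant. Let $f\colon R\to X$ be an embedding of a bordered Riemann surface. Then there is a proper holomorphic embedding $R^\circ\to X$. It can be chosen arbitrarily close to $f$ on a given compact subset of $R^\circ$.
\end{theorem}

\begin{remark}
\label{rem-normal}
We make the same normalizations as \cite{AF,AK}. The surface $R$ is conformally equivalent to a domain with real analytic boundary in an open Riemann surface $S$ \cite[Theorem 8.1]{Stout}, and the equivalence is a $\mathcal{C}^1$-diffeomorphism up to the boundary \cite[Theorem 1.10.10]{AFL}. So let $R\subset S$ be such a domain. By Mergelyan's theorem, $f$ is a $\mathcal{C}^1(R)$-limit of $\CC^N$-valued maps holomorphic near $R$ \cite[Theorem 16]{FFW}. We compose these with a holomorphic retraction $\rho$ from a neighborhood of $X$ onto $X$. Since embeddings of $R$ are $\mathcal{C}^1$-stable, we may assume that $f$ is holomorphic near $R$.

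We are also free to make any sufficiently small change of the $1$-jets of $f\colon R\to X$ at finitely many points: pass to $\rho\circ(f+w)$, where $w\colon S\to\CC^N$ is holomorphic, small on $R$, and has the appropriate $1$-jets.
\end{remark}

The following result will be used several times. A hat denotes the polynomial hull.

\begin{theorem}[Stolzenberg \cite{Stolzenberg}]
\label{thm-stolz}
Let $L\subset\CC^N$ be a polynomially convex compact, and let $C$ be a finite union of compact smooth curves.
\begin{enumerate}
\item[(a)] The set $\widehat{L\cup C}\setminus(L\cup C)$ is empty or a purely one-dimensional analytic subset of $\CC^N\setminus(L\cup C)$.
\item[(b)] If $C$ consists of pairwise disjoint arcs that do not meet $L$, then $L\cup C$ is polynomially convex.
\end{enumerate}
\end{theorem}

For the rest of the section, $X$ and $f$ are as in Theorem \ref{thm-main} and Remark \ref{rem-normal}, and we fix the data of Lemma \ref{lem-two}. Let $P=\{p_1,\dots,p_\ell\}$ consist of one arbitrary point from each component of $\partial R$.

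\subsection{Opening the boundary curves}

\begin{lemma}
\label{lem-log}
The map $f$ can be approximated, uniformly on compacts of $R\setminus P$, by injective immersions $F\colon R\setminus P\to X$, holomorphic near $R\setminus P$, with the following properties, where $\Gamma:=F(\partial R\setminus P)$.
\begin{enumerate}
\item[(a)] The map $\pi_1\circ F\colon R\setminus P\to\CC$ is proper.
\item[(b)] For all large $r$, the function $\pi_1$ is injective on $\Gamma\cap\{|\pi_1|\ge r\}$, and this set is the disjoint union of $2\ell$ smooth curves $\lambda_j\colon[r,\infty)\to X$ with $|\pi_1(\lambda_j(s))|=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge1$ be maximal with $u:=\Theta_2^n\pi_1\ne0$, and write $q_i=f(p_i)$. After a small change of the $1$-jets of $f$ on $P$, we have $u(q_i)\ne0$ and $d(\pi_2\circ f)(p_i)\ne0$, and the numbers $\pi_2(q_i)$ are distinct and non-zero. Then $\pi_2\circ f$ is non-constant on every component of $R$, so its fibres in $R$ are finite. By \eqref{slice}, only finitely many $t\in\CC$ satisfy $\varphi_2(q_i,t)\in f(R)$. Hence we can choose $c_i\in\CC\setminus\{0\}$ such that
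\begin{equation}
\label{ray}
\varphi_2(q_i,c_is)\notin f(R)\quad\text{for all } s>0,
\end{equation}
and such that the numbers $c_i^nu(q_i)$ have distinct arguments.

Take disjoint coordinate discs $U_i=\{|\zeta_i|<2\}\subset S$ centered at $p_i$ with $R\cap U_i=\{\re\zeta_i\ge0\}$. The slit $I_i=\{\zeta_i\in[-1,0]\}$ meets $R$ only in $p_i$, and the principal branch of $\log(1+1/\zeta_i)$ is holomorphic on $U_i\setminus I_i$. Solving an additive Cousin problem on $S$, we find a holomorphic function $h$ on $S\setminus\bigcup_iI_i$ such that $h-c_i\log(1+1/\zeta_i)$ extends holomorphically to $U_i$ for every $i$. Thus, on $R\setminus P$ near $p_i$,
\begin{equation}
\label{log}
h=-c_i\log\zeta_i+(\text{a function holomorphic at } p_i).
\end{equation}
We show that for small $\varepsilon>0$ the required map is
\[
F_\varepsilon(x):=\varphi_2\bigl(f(x),\varepsilon h(x)\bigr).
\]

\emph{$F_\varepsilon$ is an injective immersion.} As $\varepsilon\to0$, we have $F_\varepsilon\to f$ locally uniformly on an open neighborhood of $R\setminus P$. Moreover, $\pi_2\circ F_\varepsilon=\pi_2\circ f$, and the latter function is an injective immersion on a neighborhood $U$ of $P$. So $F_\varepsilon$ is injective on $U\cap R\setminus P$, and it is an immersion of $R\setminus P$ for small $\varepsilon$.

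Suppose that $F_{\varepsilon_\nu}(x_\nu)=F_{\varepsilon_\nu}(y_\nu)$ with $x_\nu\ne y_\nu$ in $R\setminus P$ and $\varepsilon_\nu\to0$. We may assume that $x_\nu\to x$ and $y_\nu\to y$ in $R$. If $x,y\notin P$, then $f(x)=f(y)$ and so $x=y$. This is impossible, because $F_\varepsilon$ is injective on a fixed neighborhood of $x$ for small $\varepsilon$. The case $x,y\in P$ is excluded by the injectivity on $U\cap R\setminus P$. So let $x=p_i$ and $y\notin P$. Then $F_{\varepsilon_\nu}(x_\nu)\to f(y)$, and by \eqref{slice}
\[
g_2(F_{\varepsilon_\nu}(x_\nu))=g_2(f(x_\nu))+\varepsilon_\nu h(x_\nu)\,\pi_2(f(x_\nu)).
\]
Since $\pi_2(q_i)\ne0$, the sequence $\varepsilon_\nu h(x_\nu)$ converges. By \eqref{log} we have $h=c_i\log(1/|\zeta_i|)+O(1)$ on $R$ near $p_i$, so the limit is $c_is$ for some $s\ge0$. Thus $f(y)=\varphi_2(q_i,c_is)$. For $s>0$ this contradicts \eqref{ray}, and for $s=0$ it contradicts the injectivity of $f$.

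\emph{Properties} (a) \emph{and} (b). Fix a small $\varepsilon$ and put $F=F_\varepsilon$. In the coordinate $\tau=-\log\zeta_i$, the end of $R\setminus P$ at $p_i$ is a half-strip $H_i=\{\re\tau>\tau_0,\ |\im\tau|\le\pi/2\}$. By \eqref{exp} and \eqref{log},
\[
\pi_1\circ F=\sum_{j=0}^n a_j(e^{-\tau})\,\tau^j,\qquad a_n(0)=\frac{\varepsilon^nc_i^nu(q_i)}{n!}\neq 0,
\]
with $a_j$ holomorphic near $0$. Taking an $n$-th root, we can write this sum as
\[
a_n(0)\,v(\tau)^n,\qquad v(\tau)=\tau+\mathrm{const}+O(1/\tau),
\]
for $|\im\tau|<\pi$ and $\re\tau$ large. Hence $\arg v\to0$ and, by the Cauchy estimates, $v'\to1$ as $\tau\to\infty$ in $H_i$.

Let $\tau_0$ be large. Then $v$ is injective on the convex set $H_i$, since $\re v'>0$. So is $v^n$, since $\arg v$ is small. The sets $\pi_1(F(H_i))$ are pairwise disjoint, as they lie in narrow sectors around the distinct directions of the numbers $c_i^nu(q_i)$. Finally, $|\pi_1\circ F|$ tends to infinity in $H_i$, and it has positive derivative along both edges because $\re(v'/v)>0$. As $\pi_1\circ F$ is bounded outside $\bigcup_iH_i$, this proves (a) and (b).
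\end{proof}

We fix such a map $F$. By (a) it is proper, so $\Gamma$ is the disjoint union of $\ell$ properly embedded real analytic curves $\gamma_i\colon\RR\to X$.

\subsection{Holomorphic convexity}
By a \emph{core} we mean a smoothly bounded compact domain $D\subset R^\circ$ obtained from $R$ by removing an open collar of $\partial R$. Every compact subset of $R^\circ$ lies in the interior of a core. The components of $R^\circ\setminus D$ are annuli, and $F$ is unbounded on each of them.

For $\CC^2$ the next lemma is due to Wold, as is the idea of comparing two hulls \cite[Proposition 1]{Wold2}.

\begin{lemma}
\label{lem-convex}
Let $L\subset X\setminus\Gamma$ be an $\holo(X)$-convex compact, and let $D$ be a core with $F^{-1}(L)\subset D^\circ$. Then $L\cup F(D)$ is $\holo(X)$-convex.
\end{lemma}

\begin{proof}
Put $C=F(\partial D)$. The hull $K$ of $L\cup C$ contains $L\cup F(D)$ by the maximum principle. If it is larger, then the analytic curve $K\setminus(L\cup C)$ has an irreducible component $Z\not\subset F(D)$. The set $Z\cap F(D)$ is at most countable, because $F(D)\setminus(L\cup C)$ is analytic in $\CC^N\setminus(L\cup C)$. In each annulus of $R^\circ\setminus D$, the set $F^{-1}(Z)$ is analytic, and it is not the whole annulus because $Z$ is bounded. Hence $Z\cap F(R^\circ)$ is at most countable.

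Let $D'$ be a core containing $D$ in its interior. The hull $K'$ of $L\cup F(\partial D')$ contains $F(D')$ and $K$, and by Theorem \ref{thm-stolz}(a) it is an analytic curve near $C$. Each component of $C$ contains a regular point of this curve, and near such a point $K'$ coincides with $F(D')$. So there is an open set $U$, meeting every component of $C$, with $K'\cap U\subset F(R^\circ)$. Then $Z\cap U$ is at most countable, and therefore empty.

It follows that $\overline Z\setminus Z\subset L\cup C_0$, where $C_0$ is obtained by removing a small open arc from each component of $C$. By the maximum principle and Theorem \ref{thm-stolz}(b), we get $Z\subset\widehat{L\cup C_0}=L\cup C_0$, a contradiction.
\end{proof}

\subsection{Pushing the boundary to infinity}
The following is the version for $X$ of \cite[Lemma 1]{Wold1}, see also \cite[Section 5]{AK}. We slide a compact part of $\Gamma$ along $\Gamma$ itself, and control the remaining part by precomposition with a shear as in \cite{BF}.

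\begin{lemma}
\label{lem-push}
Let $K\subset X\setminus\Gamma$ and $M\subset X$ be $\holo(X)$-convex compacts. There are automorphisms $\alpha$ of $X$, arbitrarily close to the identity on $K$, with $\alpha(\Gamma)\cap M=\emptyset$.
\end{lemma}

\begin{proof}
Write $\Gamma_r=\Gamma\cap\{|\pi_1|\le r\}$, which is compact. Fix $r>0$ as in Lemma \ref{lem-log}(b) with $|\pi_1|<r$ on $K$. Choose $a>0$ such that $\gamma_i(t)\notin M\cup\Gamma_r$ for all $i$ and $|t|\ge a$. By Theorem \ref{thm-stolz}(b), the set
\[
Q=K\cup\bigcup_i\gamma_i([-a,3a])
\]
is $\holo(X)$-convex. There is a holomorphic vector field $V$ near $Q$ with $V=0$ near $K$ and $V(\gamma_i(t))=\gamma_i'(t)$ along the arcs. Indeed, $\gamma_i$ extends to a holomorphic embedding of a neighborhood of $[-a,3a]$ in $\CC$, and Cartan's Theorem B extends $\gamma_i'$ from the image to a small Stein neighborhood of the arc. The time-$2a$ map of $V$ fixes $K$ and takes $\gamma_i([-a,a])$ to $\gamma_i([a,3a])$, which misses $M$. So Lemma \ref{lem-flow} gives an automorphism $\beta$, as close to the identity on $K$ as we wish, such that the $\holo(X)$-convex compact $M':=\beta^{-1}(M)$ is disjoint from $\Gamma_r$.

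Choose $r'>r$ with $|\pi_1|<r'$ on $M'$. By \eqref{slice} there is a $T>0$ such that
\[
\varphi_1(\lambda_j(s),t)\notin M'\quad\text{for all } j,\ s\in[r,r'] \text{ and } |t|\ge T.
\]
The compact set $\{t\in\CC:\varphi_1(\lambda_j(r),t)\in M'\}$ contains neither $0$ nor $T$. Its complement is connected, by the maximum principle and the $\holo(X)$-convexity of $M'$. Let $\omega_j\colon[0,1]\to\CC$ be a path from $0$ to $T$ in this complement. For small $\delta\in(0,r'-r)$, we still have $\varphi_1(\lambda_j(s),t)\notin M'$ for all $s\in[r,r+\delta]$ and $t\in\omega_j([0,1])$. On
\[
Y=\{|z|\le r\}\cup\bigcup_j\pi_1\bigl(\lambda_j([r,r'])\bigr)\subset\CC
\]
we define a continuous function $b$ by $b=0$ on the disc and
\[
b\bigl(\pi_1(\lambda_j(s))\bigr)=\omega_j\bigl(\min\{1,(s-r)/\delta\}\bigr).
\]
It is well defined by Lemma \ref{lem-log}(b), and $\varphi_1(x,b(\pi_1(x)))\notin M'$ for all $x\in\Gamma_{r'}$.

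The set $Y$ is a closed disc with disjoint smooth arcs attached, each at one endpoint. So $\CC\setminus Y$ is connected, and by Mergelyan's theorem $b$ is a uniform limit of polynomials $\tilde b$. The shear
\[
\sigma(x)=\varphi_1\bigl(x,\tilde b(\pi_1(x))\bigr)
\]
is an automorphism of $X$ that preserves $\pi_1$, and hence $\sigma(\Gamma\setminus\Gamma_{r'})$ misses $M'$. If $\tilde b$ is close enough to $b$, then $\sigma(\Gamma_{r'})$ misses $M'$ too, and $\beta\circ\sigma$ is close to $\beta$ on $K$. We take $\alpha=\beta\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-aosd}, the preceding lemmas apply under either hypothesis, and by Lemma \ref{lem-log} it suffices to approximate $F$. Let a core $D_{-1}$ and a number $\delta_{-1}\in(0,1)$ be given. Put $X_m=\{x\in X:\|x\|\le m\}$ for $m\ge1$, and $X_m=\emptyset$ for $m\le0$. Starting with $A_0=\id$, we construct automorphisms $A_m$ with $A_m(\Gamma)\cap X_m=\emptyset$, and we write $F_m=A_m\circ F$.

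Given $A_m$, put $L=A_m^{-1}(X_m)$. Since $F$ is proper and $L$ misses $\Gamma$, the set $F^{-1}(L)$ is a compact subset of $R^\circ$. Choose a core $D_m$ whose interior contains $F^{-1}(L)$, $D_{m-1}$ and the $m$-th member of a fixed exhaustion of $R^\circ$ by compacts. Choose $\delta_m\in(0,\delta_{m-1}/2)$ so small that every holomorphic map $R^\circ\to\CC^N$ within $2\delta_m$ of $F_m$ on $D_m$ is an injective immersion on $D_{m-1}$.

By Lemma \ref{lem-convex}, we may apply Lemma \ref{lem-push} with $K=L\cup F(D_m)$ and $M=A_m^{-1}(X_{m+1})$. Then $A_{m+1}:=A_m\circ\alpha$ satisfies $A_{m+1}(\Gamma)\cap X_{m+1}=\emptyset$. We take $\alpha$ so close to the identity on $K$ that
\begin{equation}
\label{close}
\|F_{m+1}-F_m\|<\delta_m\quad\text{on } D_m,
\end{equation}
and that $\alpha(L)$ contains the compact set $A_m^{-1}(X_{m-1})\subset L^\circ$. The latter is possible by Rouch\'e's theorem, applied in finitely many coordinate balls. As $\alpha$ is injective and $F(R^\circ\setminus D_m)$ misses $L$, it implies
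\begin{equation}
\label{far}
F_{m+1}(R^\circ\setminus D_m)\cap X_{m-1}=\emptyset.
\end{equation}

By \eqref{close}, the maps $F_m$ converge on $R^\circ$ to a holomorphic map $G\colon R^\circ\to X$ with $\|G-F_m\|<2\delta_m<1$ on $D_m$ for all $m\ge0$. Hence $G$ is an injective immersion, and $\|G-F\|<\delta_{-1}$ on $D_{-1}$. By \eqref{far}, we have $\|G\|>m-2$ on $D_{m+1}\setminus D_m$ for every $m\ge2$. Therefore $G$ is proper.
\end{proof}

\begin{remark}
For $X=\CC^2$ one can take $\Theta_1=\partial/\partial w$, $\Theta_2=\partial/\partial z$, $\pi_1=z$, $\pi_2=w$ and $g_1=g_2=zw$. Then $F_\varepsilon$ is the map \eqref{model}, and we obtain a proof without exposed points of the embedding theorem of Forstneri\v{c} and Wold \cite[Corollary 1.2]{FW}.
\end{remark}

\section{Open problems}

The two hypotheses on $X$ play separate roles. The LNDs open the boundary curves and control their ends, whereas the density property serves only to produce the automorphism $\beta$ in Lemma \ref{lem-push}. We do not know whether either can be dropped.

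\begin{problem}
Does Theorem \ref{thm-main} hold for every Stein surface with the density property?
\end{problem}

\begin{problem}
Does Theorem \ref{thm-main} hold for every complex affine surface with trivial Makar-Limanov invariant?
\end{problem}

For homogeneous Gizatullin surfaces, the second question is raised in \cite[Remark 5.3]{AK}.

\begin{thebibliography}{FFW20}

\bibitem[AF23]{AF}
A.~Alarc\'on and F.~Forstneri\v{c}, \emph{Embedded complex curves in the affine plane}, arXiv:2301.10304.

\bibitem[AFL21]{AFL}
A.~Alarc\'on, F.~Forstneri\v{c}, and F.~J.~L\'opez, \emph{Minimal surfaces from a complex analytic viewpoint}, Springer, Cham, 2021.

\bibitem[AL92]{AL}
E.~Anders\'en and L.~Lempert, \emph{On the group of holomorphic automorphisms of $\CC^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem[AK24]{AK}
R.~B.~Andrist and F.~Kutzschebauch, \emph{Algebraic overshear density property}, Beitr. Algebra Geom. (2024), doi:10.1007/s13366-023-00729-4.

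\bibitem[BF97]{BF}
G.~T.~Buzzard and F.~Forstneri\v{c}, \emph{A Carleman type theorem for proper holomorphic embeddings}, Ark. Mat. \textbf{35} (1997), 157--169.

\bibitem[FFW20]{FFW}
J.~E.~Forn{\ae}ss, F.~Forstneri\v{c}, and E.~F.~Wold, \emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan}, Advancements in complex analysis, Springer, Cham, 2020, 133--192.

\bibitem[For03]{Facta}
F.~Forstneri\v{c}, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math. \textbf{191} (2003), 143--189.

\bibitem[For17]{Fbook}
F.~Forstneri\v{c}, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, Cham, 2017.

\bibitem[FR93]{FR}
F.~Forstneri\v{c} and J.-P.~Rosay, \emph{Approximation of biholomorphic mappings by automorphisms of $\CC^n$}, Invent. Math. \textbf{112} (1993), 323--349.

\bibitem[FW09]{FW}
F.~Forstneri\v{c} and E.~F.~Wold, \emph{Bordered Riemann surfaces in $\CC^2$}, J. Math. Pures Appl. \textbf{91} (2009), 100--114.

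\bibitem[GS95]{GS}
J.~Globevnik and B.~Stens{\o}nes, \emph{Holomorphic embeddings of planar domains into $\CC^2$}, Math. Ann. \textbf{303} (1995), 579--597.

\bibitem[Sto66]{Stolzenberg}
G.~Stolzenberg, \emph{Uniform approximation on smooth curves}, Acta Math. \textbf{115} (1966), 185--198.

\bibitem[Sto65]{Stout}
E.~L.~Stout, \emph{Bounded holomorphic functions on finite Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{120} (1965), 255--285.

\bibitem[Var01]{Varolin}
D.~Varolin, \emph{The density property for complex manifolds and geometric structures}, J. Geom. Anal. \textbf{11} (2001), 135--160.

\bibitem[Wol06a]{Wold1}
E.~F.~Wold, \emph{Proper holomorphic embeddings of finitely and some infinitely connected subsets of $\CC$ into $\CC^2$}, Math. Z. \textbf{252} (2006), 1--9.

\bibitem[Wol06b]{Wold2}
E.~F.~Wold, \emph{Embedding Riemann surfaces properly into $\CC^2$}, Internat. J. Math. \textbf{17} (2006), 963--974; numbering as in arXiv:math/0602442.

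\end{thebibliography}

\end{document}
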